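# Confluent Darboux-Bäcklund Transformations and the Classification of Rational Solutions of the Manin-Radul Super KdV Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Darboux-Bäcklund transformations of the zero solution give all solutions of the Manin-Radul super KdV equation that are rational in $x$ and have a body vanishing at infinity. Each such solution is expressed by superdeterminants of polynomials, with uniquely determined parameters. The solutions that themselves vanish at infinity form one family for each pair of integers $m,n\ge0$, with $m+n$ even and $2\max(m,n)$ odd free parameters. For the $N=1$ supersymmetric KdV equation, they form families with $n$ even and $n$ odd parameters.

## I. Introduction

Darboux-Bäcklund transformations (DBTs) are a principal source of explicit solutions of the Manin-Radul super KdV (MR sKdV) hierarchy [1]. Liu [2] found the elementary DBT, and Liu and Mañas obtained its Wronskian [3] and vectorial binary [4] iterations. Shaw and Tu [5] combined wave functions and adjoint wave functions in unequal numbers and expressed the result by superdeterminants.

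Later work enlarged this stock of formulae. Nissimov and Pacheva [6] treated mixed iterations for super KP hierarchies, and Li and Nimmo [7] removed the parity restrictions on binary DBTs. Li, Shemyakova and Voronov [8] described the DBTs of an operator on the superline through its invariant subspaces. Pfaffian solutions of the $N=1$ reduction [9] were given in Ref. [10], and other special solutions of supersymmetric KP and KdV equations in Refs. [11,12].

These results do not say which solutions of the nonlinear equation are reached. For the ordinary KdV equation, the theorem of Airault, McKean and Moser [13] and Adler and Moser [14] gives an answer: every rational solution vanishing at infinity comes from zero by DBTs. To our knowledge no supersymmetric counterpart has been proved. The closest result is that of Goncharenko and Veselov [15], who extended a theorem of Duistermaat and Grünbaum [16] to matrix Schrödinger operators. It concerns rational decaying potentials, with regular singularities and trivial monodromy as hypotheses.

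Here we prove a completeness theorem for the MR sKdV equation over any finitely generated Grassmann algebra. We assume only that the solution is rational in $x$ and that its body vanishes at infinity. Its nilpotent part may grow polynomially and have poles of any order. We show that it is a confluent DBT of zero, and we give parameters that label these solutions without constraints or repetitions (Proposition 4). We also classify the decaying rational solutions of the $N=1$ equation (Proposition 6).

Sec. II fixes notation and recalls the classical theorem. Sec. III constructs the solutions, and Sec. IV analyzes the equation linearized about their body. The classification is proved in Sec. V, and Sec. VI contains concluding remarks.

## II. Preliminaries

Let $\mathcal G$ be a complex Grassmann algebra with finitely many generators. Let $J$ be its ideal of nilpotent elements, with $J^\nu=0$. The *body* of a quantity is its reduction modulo $J$.

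Let $\mathcal R$ be the field of rational functions of $x$ whose coefficients are meromorphic functions of $t$ in a fixed disc. A superfield is *rational* if it belongs to $\mathcal G[\theta]\otimes\mathcal R$. Its *degree* is the largest order of growth of its components as $x\to\infty$, and it *vanishes at infinity* if its degree is negative. We write $\mathbb N=\{0,1,\dots\}$, and $[z^i]$ denotes the coefficient of $z^i$.

Put $D=\partial_\theta+\theta\partial$. The conjugation of super-pseudo-differential operators is defined by $(PQ)^*=(-1)^{|P||Q|}Q^*P^*$, $D^*=-D$, and $U^*=U$ for superfields. The MR sKdV hierarchy is
$$\partial_{t_j}L=[L_+^{j/2},L],\qquad L=\partial^2+v_1D+v_0,\qquad j=1,3,5,\dots\tag{2.1}$$
Its flow in $t=t_3$ is the MR sKdV equation
$$4v_{0t}=\big(v_{0xx}+3v_0^2+3v_1(Dv_0)\big)_x,\qquad 4v_{1t}=\big(v_{1xx}+3v_1(Dv_1)+6v_1v_0\big)_x.\tag{2.2}$$
With $v_0=u+\theta\eta$ and $v_1=\xi+\theta(w-u)$, it becomes
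$$\begin{aligned}4u_t&=(u_{xx}+3u^2+3\xi\eta)_x,&4w_t&=(w_{xx}+3w^2-3\xi\eta-3\xi\xi_x)_x,\\4\xi_t&=(\xi_{xx}+3(u+w)\xi)_x,&4\eta_t&=(\eta_{xx}+3(u+w)\eta-3u_x\xi)_x.\end{aligned}\tag{2.3}$$
The body of a solution is therefore a pair of KdV solutions.

A super-differential operator (SDO) acts on the components of $\phi=\phi_1+\theta\phi_2$ as a $2\times2$ matrix of ordinary differential operators. In particular,
$$D=\begin{pmatrix}0&1\\ \partial&0\end{pmatrix},\qquad L=\begin{pmatrix}\partial^2+u&\xi\\ \eta-\xi\partial&\partial^2+w\end{pmatrix}.\tag{2.4}$$
Let $T$ be an even monic SDO of order $2N$ in $D$. Then its body is diagonal, $T_{11}$ and $T_{22}$ are monic of order $N$, and $T_{12}$ has order less than $N$. The entry $T_{21}$ has order at most $N$, and its coefficient of $\partial^N$ is minus the coefficient of $\partial^{N-1}$ in $T_{12}$.

The *weight* of an operator $M=\sum M_b\partial^b$ over $\mathcal R$ is $\max_b(\deg M_b-b)$. For a polynomial $r$, possibly zero, we write $M\simeq x^er(x\partial)$ if the difference has weight less than $e$. The same notation applies to functions, and such relations can be multiplied.

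**Lemma 1:** Let $I\subset\mathbb N$ have $N$ elements. For $i\in I$, let $p_i\simeq x^i/i!$ and $g_i\simeq\gamma_ix^{i+e}/i!$ with $\gamma_i\in\mathbb C$. There is a unique operator $M$ of order less than $N$ with $Mp_i=g_i$. It satisfies $M\simeq x^er(x\partial)$, where $\deg r<N$ and $r(i)=\gamma_i$.

*Proof.* Write $M=x^e\sum_{b<N}r_b(x)(x\partial)^b$ and divide the $i$-th condition by $x^{i+e}/i!$. As $x\to\infty$, the linear system for the $r_b$ tends to the Vandermonde system $\sum_br_bi^b=\gamma_i$. $\Box$

For $N\ge m\ge0$ define
$$I_m'=(N+m-1-2\mathbb N)\cap\mathbb N,\qquad I_m''=(N-m-2-2\mathbb N)\cap\mathbb N,\qquad I_m=I_m'\cup I_m''.$$
The set $I_m$ has $N$ elements, contains $0,\dots,N-m-1$, and has complement
$$\mathbb N\setminus I_m=(N+m+1+2\mathbb N)\cup(N-m+2\mathbb N).\tag{2.5}$$
For $a=(a_1,a_3,\dots,a_{2m-1})\in\mathbb C^m$ put
$$p_i=[z^i]\exp\Big(xz+tz^3+\sum_ka_kz^k\Big),\qquad U_m(a)=2\partial^2\ln\mathrm{Wr}(p_1,p_3,\dots,p_{2m-1}).\tag{2.6}$$

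**Proposition 1:** [13,14] The solutions in $\mathcal R$ of $4u_t=u_{xxx}+6uu_x$ that vanish at infinity are exactly the functions $U_m(a)$. The pair $(m,a)$ is determined by the solution.

Let $S$ be the monic operator of order $N$ annihilating $p_i$ for $i\in I_m$. Since $\partial p_i=p_{i-1}$, it is the Crum operator of $p_1,p_3,\dots,p_{2m-1}$ multiplied on the right by $\partial^{N-m}$. The Wronskian in (2.6) has degree $m(m+1)/2$. Together with Lemma 1, this gives
$$S\partial^2=(\partial^2+U_m)S,\qquad U_m\simeq-\frac{m(m+1)}{x^2},\qquad S\simeq x^{-N}\pi(x\partial),\qquad\pi(s)=\prod_{i\in I_m}(s-i).\tag{2.7}$$

## III. Confluent DB transformations

We need the Crum transformation of Ref. [3] with wave functions replaced by Jordan chains. This is the invariant subspace construction of Ref. [8], and we include the short proof.

**Proposition 2:** Let $\chi_0,\dots,\chi_{2N-1}$ be rational superfields with $|\chi_j|\equiv j$ (mod 2) and $\chi_{jt}=\partial^3\chi_j$. Suppose that $W=(D^i\chi_j)_{0\le i,j<2N}$ is invertible, and define $T=D^{2N}+\sum_{i<2N}c_iD^i$ by $T\chi_j=0$. If $T\partial^2\chi_j=0$ for all $j$, then $L=T\partial^2T^{-1}$ has the form (2.1), and
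$$v_1=-2(c_{2N-1})_x,\qquad v_0=-2(c_{2N-2})_x+v_1c_{2N-1}\tag{3.1}$$
solve (2.2).

*Proof.* An SDO of order less than $2N$ that annihilates all $\chi_j$ is zero. By division with remainder, every SDO annihilating all $\chi_j$ is thus right divisible by $T$. Hence $T\partial^2=LT$ and $T_t+T\partial^3=PT$ for some SDOs $L$ and $P$.

The coefficients of $D^{2N+3},\dots,D^{2N}$ in the first identity give the form of $L$ and (3.1). Since $T_tT^{-1}$ has negative order, $P=(T\partial^3T^{-1})_+=L^{3/2}_+$. Finally, $L_t=[T_tT^{-1},L]=[P,L]$. $\Box$

Lemma 2 of Ref. [3] solves the linear system for $c_{2N-1}$ and $c_{2N-2}$, and turns (3.1) into
$$v_1=-2D^3\ln\mathrm{sdet}\,W,\qquad v_0=2\Big(\frac{\mathrm{sdet}\,\hat W}{\mathrm{sdet}\,W}\Big)_x+v_1\,(D\ln\mathrm{sdet}\,W).\tag{3.2}$$
Here $\hat W$ is $W$ with the row $(D^{2N-2}\chi_j)$ replaced by $(D^{2N}\chi_j)$.

We now choose the $\chi_j$. Fix $m,n\ge0$. For $k\in\mathbb Z$, let $\ell(k)$ be the one of the numbers $|m-n|$ and $m+n+1$ that has the parity of $k$. Put
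$$K_+(m,n)=\{k:0\le k<\ell(k)\},\qquad K_-(m,n)=\{k:k<-\ell(k)\},\qquad K=K_+\cup K_-.\tag{3.3}$$
The set $K_+(m,n)$ has $\max(m,n)$ elements, and $-1\notin K(m,n)$. In particular, $K_+(m,m)=\{1,3,\dots,2m-1\}$ and $K_+(0,n)=\{0,\dots,n-1\}$.

A point of the parameter set $\mathcal P_{m,n}$ consists of

- even elements $a_k\in\mathcal G$ for $k\in K(m,m)$;
- even elements $b_k\in\mathcal G$ for $k\in K(n,n)$;
- odd elements $\alpha_k,\beta_k\in\mathcal G$ for $k\in K(m,n)$.

The parameters of negative index must be nilpotent, and only finitely many may be nonzero. Define
$$\begin{aligned}A_+&=\exp\Big(\sum_{k>0}a_kz^k\Big)+\theta\sum_{k\ge0}\alpha_kz^k,&A_-&=\sum_{k<0}(a_k+\theta\alpha_k)z^k,\\B_+&=\sum_{k\ge0}\beta_kz^k+\theta\exp\Big(\sum_{k>0}b_kz^k\Big),&B_-&=\sum_{k<0}(\beta_k+\theta b_k)z^k.\end{aligned}$$
With $E=e^{xz+tz^3}$, define the polynomial superfields
$$f_i=\begin{cases}[z^i]E(A_++A_-),&i\in I_m',\\ [z^i]EA_+,&i\in I_m'',\end{cases}\qquad h_j=\begin{cases}[z^j]E(B_++B_-),&j\in I_n',\\ [z^j]EB_+,&j\in I_n''.\end{cases}\tag{3.4}$$
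We take $\chi_0,\chi_2,\dots$ to be the $f_i$, and $\chi_1,\chi_3,\dots$ to be the $h_j$, each in increasing order of index.

If all parameters of negative index vanish, every $N\ge\max(m,n)$ is called *admissible*. Otherwise let $-\kappa$ be the lowest index of a nonzero parameter, and call $N$ admissible if $N>\max(m,n)+\nu\kappa$.

**Proposition 3:** For $\mathbf p\in\mathcal P_{m,n}$ and admissible $N$, the superfields (3.4) satisfy the hypotheses of Proposition 2. The resulting solution $v(\mathbf p)$ does not depend on $N$. Its body is $(u,w)=(U_m(a^\circ),U_n(b^\circ))$, where $a^\circ,b^\circ$ are the bodies of the even parameters of positive index. If all parameters of negative index vanish, then $v(\mathbf p)$ has degree at most $-2$.

*Proof.* The equation $\chi_{jt}=\partial^3\chi_j$ is clear. The bodies of $f_i$ and $h_j$ are $p_i$ and $\theta q_j$, where $p_i$ and $q_j$ are the polynomials (2.6) for $a^\circ$ and $b^\circ$. Modulo $J$ and $\theta$, the matrix $W$ is a direct sum of two ordinary Wronski matrices of linearly independent polynomials. Hence $W$ is invertible. The body of $T$ is $\mathrm{diag}(S,\tilde S)$, where $S$ and $\tilde S$ are the operators (2.7) for $U_m(a^\circ)$ and $U_n(b^\circ)$.

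Let $V$ be the right $\mathcal G[t]$-module spanned by the $\chi_j$, so that $TV=0$. The operator $\partial^2$ lowers the index in (3.4) by two. If there are no parameters of negative index, it annihilates the superfields of index 0 or 1, and so $\partial^2V\subset V$.

Otherwise it maps those superfields into $P_\kappa$, where $P_r$ is the $\mathcal G[t]$-module of polynomials in $x,\theta$ of degree at most $r$ in $x$. For $r<N-\max(m,n)$, both $I_m$ and $I_n$ contain $0,\dots,r$. Comparing $f_i,h_i$ with their bodies gives $P_r\subset V+P_{r+\kappa}J$. Applying this for $r=\kappa,2\kappa,\dots,\nu\kappa$ yields $P_\kappa\subset V$. Thus $\partial^2V\subset V$ in this case too, and Proposition 2 applies.

Similarly, $\partial$ maps the superfields (3.4) for $N+1$ into the module $V$ for $N$. Increasing $N$ by one therefore replaces $T$ by $T\partial$ and leaves $L$ unchanged.

Finally, suppose that there are no parameters of negative index. Then a superfield of index $i$ has degree at most $i$. Multiply rows $2b$ and $2b+1$ of $W$ by $x^b$, and each column of index $i$ by $x^{-i}$. The resulting matrix has a limit as $x\to\infty$. Modulo $J$ and $\theta$, this limit is the direct sum of the invertible matrices $\big(i(i-1)\cdots(i-b+1)/i!\big)$ for $i\in I_m$ and for $i\in I_n$. The equations $T\chi_j=0$ now give
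$$\deg c_{2b}\le b-N,\qquad\deg c_{2b+1}\le b-N,\tag{3.5}$$
and the last assertion follows from (3.1). $\Box$

## IV. The linearized equation

In this section $u=U_m(a)$ and $w=U_n(b)$, with complex parameters. We study the solutions $y\in\mathcal R$ of
$$4y_t=\big(y_{xx}+3(u+w)y\big)_x.\tag{4.1}$$
The case $u=w$ is included. The first lemma is a linearized form of the trivial monodromy conditions of Refs. [15,16].

**Lemma 2:** Let $y\in\mathcal R$ solve (4.1), and fix $t$ outside a certain discrete set. Let $\phi,\psi$ be Laurent series at a point $x_0\in\mathbb C$, with coefficients in $\mathbb C[[\lambda]]$, such that $\phi_{xx}+u\phi=\lambda\phi$ and $\psi_{xx}+w\psi=\lambda\psi$. Then $\mathrm{Res}_{x_0}\,y\phi\psi=0$.

*Proof.* Near a generic value of $t$, the poles of $u,w,y$ lie on disjoint holomorphic curves. Let $x=\gamma(t)$ be one of them. Put $\zeta=x-\gamma(t)$, and denote the Laurent coefficients in $\zeta$ by $u_j,w_j,y_j$.

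By (2.6), a pole of $u$ is double and has no residue. The coefficients of $\zeta^{-5},\zeta^{-3},\zeta^{-2}$ in the KdV equation then give
$$u=-2\zeta^{-2}+u_0+u_2\zeta^2+\cdots,\qquad\gamma'=-\tfrac32u_0.\tag{4.2}$$
At such a pole the equation for $\phi$ gives, for some constants $A,A'$,
$$\phi=A(\zeta^{-1}+e_2\zeta+e_4\zeta^3)+A'\zeta^2+O(\zeta^4),\qquad e_2=\frac{u_0-\lambda}2,\qquad e_4=-\frac{2e_2^2+u_2}4.\tag{4.3}$$
In the variables $(\zeta,t)$, Eq. (4.1) reads
$$4y_t=(y_{\zeta\zeta}+qy)_\zeta,\qquad q=3(u+w)+4\gamma'.\tag{4.4}$$
Suppose that $\varepsilon$ of the two functions $u,w$ are singular on the curve. A pole of $y$ of order $j$ then requires $j(j+1)=6\varepsilon$. For $\varepsilon=0$, all of $y,\phi,\psi$ are regular.

For $\varepsilon=1$, say $u$ is singular. Then $q=-6\zeta^{-2}+3(w_0-u_0)+O(\zeta)$, and $y$ has at most a double pole. The coefficients of $\zeta^{-4}$ and $\zeta^{-3}$ in (4.4) give
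$$y_{-1}=0,\qquad y_0=\tfrac12(w_0-u_0)y_{-2}.$$
Since $\psi=B\big(1+\tfrac12(\lambda-w_0)\zeta^2\big)+B'\zeta+O(\zeta^3)$, the residue is
$$AB\big(y_0+\tfrac12(u_0-w_0)y_{-2}\big)+AB'y_{-1}=0.$$

For $\varepsilon=2$, Eq. (4.2) gives $u_0=w_0$. Hence $q=-12\zeta^{-2}+3(u_2+w_2)\zeta^2+O(\zeta^3)$, and $y$ has at most a triple pole. The coefficients of $\zeta^{-5},\zeta^{-4},\zeta^{-2}$ in (4.4) give
$$y_{-2}=y_{-1}=0,\qquad y_1=\tfrac14(u_2+w_2)y_{-3}.$$
The series $\psi$ has the form (4.3) with the same $e_2$, with constants $B,B'$, and with $w_2$ in place of $u_2$. The coefficients of $\zeta^{-2},\zeta^{-1},\zeta^2$ in $\phi\psi$ are therefore $AB$, $0$ and $-\tfrac14AB(u_2+w_2)$. The residue is $AB\big(y_1-\tfrac14(u_2+w_2)y_{-3}\big)=0$. $\Box$

**Lemma 3:** If $y\in\mathcal R$ is a nonzero solution of (4.1), then $y\simeq cx^{-k-2}$ for some nonzero constant $c$ and some $k\in K(m,n)$.

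*Proof.* Define $k$ and $c\ne0$ by the leading term of $y$. The right side of (4.1) has degree at most $\deg y-3$, so $c$ is independent of $t$.

Fix a generic $t$, and choose $\mu=\pm(m+\tfrac12)$. The integer $i_0=N+\mu+\tfrac12$ is the first term of one of the progressions (2.5). Put $\phi_r=Sp_{i_0+2r}$. By (2.7),
$$(\partial^2+u)\phi_r=\phi_{r-1},\qquad\phi_{-1}=0.$$
The $\phi_r$ are rational, and their poles have bounded order. So $\phi=\sum_r\lambda^r\phi_r$ is a series of the kind allowed in Lemma 2 at every point.

By (2.7), $\phi_r\simeq d_rx^{\mu+1/2+2r}$, where $d_0\ne0$ and $4r(r+\mu)d_r=d_{r-1}$. Thus $d_r=d_0/(4^rr!(\mu+1)_r)$, where $(\cdot)_r$ is the rising factorial. Construct $\psi=\sum_r\lambda^r\psi_r$ in the same way from $w$ and $\mu'=\pm(n+\tfrac12)$, and put $\sigma=\mu+\mu'+1$. The Chu-Vandermonde identity gives
$$\Phi_r:=\sum_{i+j=r}\phi_i\psi_j\simeq\frac{C\,(\sigma+r)_r}{4^rr!\,(\mu+1)_r(\mu'+1)_r}\,x^{\sigma+2r},\qquad C\ne0.\tag{4.5}$$

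By Lemma 2, the rational function $y\Phi_r$ has no residue at any finite point. Its expansion at infinity therefore has no term $x^{-1}$. If $\sigma+2r=k+1$, this forces
$$(\sigma+r)_r=(\sigma+r)(\sigma+r+1)\cdots k=0.\tag{4.6}$$
The four choices of signs give $\sigma-1=\pm(m+n+1)$ and $\pm|m-n|$. Hence both values $\sigma=1\pm\ell(k)$ are available.

If $k\ge\ell(k)$, take $\sigma=1+\ell(k)$ and $r=(k-\ell(k))/2$. Every factor in (4.6) is then positive. If $-\ell(k)\le k<0$, take $\sigma=1-\ell(k)$ and $r=(k+\ell(k))/2$. Every factor is then negative. An empty product equals 1, so both cases contradict (4.6). Thus $k\in K(m,n)$. $\Box$

The next lemma will show that DBTs realize every degree allowed by Lemma 3. Let $S$ and $\tilde S$ be the operators (2.7) for $u$ and $w$, with the same $N$. Let $q_j$, $j\in I_n$, be the polynomials (2.6) spanning the kernel of $\tilde S$.

**Lemma 4:** Suppose that one of the following holds.

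(a) $k\in K_+(m,n)$, and $\gamma_j=1$ for all $j\in I_n$.

(b) $k\in K_-(m,n)$ and $N\ge n+2$, with $\gamma_j=1$ on $I_n'$ and $\gamma_j=0$ on $I_n''$.

Let $g_j\simeq\gamma_jx^{j-k}/(j-k)!$ be polynomials, with $g_j=0$ for $j<k$. If an operator $M$ of order less than $N$ and a function $y$ satisfy
$$Mq_j=-Sg_j\quad(j\in I_n),\qquad M\partial^2=(\partial^2+u)M+y\tilde S,\tag{4.7}$$
then $\deg y=-k-2$.

*Proof.* Introduce the rational function
$$\rho(s)=\pi(s-k)\frac{\Gamma(s+1)}{\Gamma(s-k+1)},$$
which has degree $N+k$. By (2.7) and Lemma 1,
$$M\simeq x^{-N-k}r(x\partial),\qquad\deg r<N,\qquad r(j)=-\gamma_j\rho(j)\quad(j\in I_n).\tag{4.8}$$
The coefficient of $\partial^N$ in (4.7) gives $y=-2(M_{N-1})_x$, so $\deg y\le-k-2$.

Suppose that the inequality is strict. Taking leading parts in (4.7) and applying them to $x^s$, we find
$$s(s-1)\,r(s-2)=(s-k-N-m-1)(s-k-N+m)\,r(s).\tag{4.9}$$
The leading part of $S\partial^2=(\partial^2+u)S$ shows that $\pi$ satisfies (4.9) with $k=0$. It follows that $\rho$ satisfies (4.9). The rational function $r/\rho$ thus has period 2, so $r=C\rho$ for a constant $C$.

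For $j\in\mathbb N$, we have $\rho(j)\ne0$ exactly when $j-k$ belongs to the set (2.5). For $j'=N+n-1$ and $j''=N-n-2$, this condition reads
$$\begin{aligned}j':&\quad k\in(n-m-2-2\mathbb N)\cup(m+n-1-2\mathbb N),\\ j'':&\quad k\in(m-n-2-2\mathbb N)\cup(-m-n-3-2\mathbb N).\end{aligned}$$

In case (a), $k\le\ell(k)-2$, so at least one of the two conditions holds. The corresponding index $j$ satisfies $j\ge k\ge0$ and so lies in $I_n$. Hence $r\ne0$ by (4.8). But $\deg r<N\le\deg\rho$ forces $C=0$, a contradiction.

In case (b), $k\le-\ell(k)-2$, so both conditions hold. Then (4.8) gives $C=-1$ at $j'\in I_n'$ and $C=0$ at $j''\in I_n''$, again a contradiction. $\Box$

## V. Classification of the rational solutions

**Proposition 4:** The map $(m,n,\mathbf p)\mapsto v(\mathbf p)$, given by (3.2) and (3.4), is a bijection from the disjoint union of the sets $\mathcal P_{m,n}$ onto the set of rational solutions of (2.2) whose body vanishes at infinity.

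The solution $v(\mathbf p)$ itself vanishes at infinity if and only if all parameters of negative index are zero. The rational solutions of type $(m,n)$ that vanish at infinity thus have exactly $m+n$ even and $2\max(m,n)$ odd free parameters.

*Proof.* By Propositions 1 and 3, the body of a solution determines $m,n,a^\circ,b^\circ$, and every body vanishing at infinity occurs. Fix these data. In this proof $u,w$ denote the bodies. We proceed by induction along the powers of $J$.

*Step 1: differences of solutions.* Let two solutions with this body agree modulo $J^s$, where $s\ge1$, and let $\delta$ denote differences modulo $J^{s+1}$. The space $J^s/J^{s+1}$ has the parity of $s$. Hence only $\delta u,\delta w$ can be nonzero for even $s$, and only $\delta\xi,\delta\eta$ for odd $s$.

By (2.3), the differences $\delta u,\delta w,\delta\xi$ solve (4.1) for the pairs $(u,u)$, $(w,w)$, $(u,w)$, respectively. If $\delta\xi=0$, then $\delta\eta$ also solves (4.1) for the pair $(u,w)$.

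*Step 2: differences within the family.* Fix $\kappa\ge2$ and $N>\max(m,n)+\nu\kappa$. Consider two parameter points that agree modulo $J^s$ and have no nonzero parameter of index below $-\kappa$. Since $W$ is invertible, their operators $T$ agree modulo $J^s$.

Write $f_i=f_{i1}+\theta f_{i2}$ and $h_j=h_{j1}+\theta h_{j2}$. In the matrix form (2.4), the identities $T\chi_j=0$ and $T\partial^2=LT$ give
$$\begin{aligned}\delta T_{11}\,p_i&=-S\,\delta f_{i1},&\delta T_{11}\partial^2&=(\partial^2+u)\delta T_{11}+\delta u\,S,\\ \delta T_{22}\,q_j&=-\tilde S\,\delta h_{j2},&\delta T_{22}\partial^2&=(\partial^2+w)\delta T_{22}+\delta w\,\tilde S,\\ \delta T_{12}\,q_j&=-S\,\delta h_{j1},&\delta T_{12}\partial^2&=(\partial^2+u)\delta T_{12}+\delta\xi\,\tilde S,\\ \delta T_{21}\,p_i&=-\tilde S\,\delta f_{i2},&\delta T_{21}\partial^2&=(\partial^2+w)\delta T_{21}+(\delta\eta-\delta\xi\,\partial)S.\end{aligned}\tag{5.1}$$
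By (3.4), these four lines depend linearly on the $\delta a_k$, $\delta b_k$, $\delta\beta_k$ and $\delta\alpha_k$, respectively, through the left-hand column. The operators $\delta T_{11},\delta T_{22},\delta T_{12}$ have order less than $N$. If all $\delta\beta_k$ vanish, then $\delta T_{12}=0$ and $\delta\xi=0$, and $\delta T_{21}$ also has order less than $N$.

Now vary a single parameter of index $k$. After its increment is factored out, the corresponding line of (5.1) has the form (4.7) for the appropriate pair of potentials. It falls under case (a) of Lemma 4 if $k\ge0$, and under case (b) if $k<0$. By linearity,
$$\delta u=\sum_k\delta a_k\,Y_k^{(1)},\qquad\delta w=\sum_k\delta b_k\,Y_k^{(2)},\qquad\delta\xi=\sum_k\delta\beta_k\,Y_k^{(3)},\tag{5.2}$$
and, when all $\delta\beta_k$ vanish,
$$\delta\eta=\sum_k\delta\alpha_k\,Y_k^{(4)}.\tag{5.3}$$
Each $Y_k^{(i)}$ has degree exactly $-k-2$ by Lemma 4, and solves the relevant equation (4.1) by Step 1.

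For fixed $i$, the $Y_k^{(i)}$ are linearly independent because their degrees are distinct. By Lemma 3, the degree of any nonzero solution of (4.1) of degree at most $\kappa-2$ can be lowered by subtracting a constant multiple of some $Y_k^{(i)}$. This process ends, since $K$ is bounded above. So the $Y_k^{(i)}$ form a basis of the solutions of degree at most $\kappa-2$. Those with $k\ge0$ form a basis of the solutions vanishing at infinity.

*Step 3: surjectivity.* Let $v$ be a rational solution with the given body, and suppose that $v\equiv v(\mathbf p)$ modulo $J^s$. For $s=1$ this holds when $\mathbf p$ consists of $a^\circ,b^\circ$ alone. Take $\kappa$ large enough for the differences that occur below.

If $s$ is even, Step 1 and (5.2) allow us to cancel $\delta u$ and $\delta w$ by adding elements of $J^s$ to the $a_k$ and $b_k$. If $s$ is odd, we first cancel $\delta\xi$ by changing the $\beta_k$. The remaining $\delta\eta$ then solves (4.1), and by (5.3) we cancel it by changing the $\alpha_k$.

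In either case, $v\equiv v(\mathbf p)$ modulo $J^{s+1}$ for the new $\mathbf p$. Since $J^\nu=0$, we reach $v=v(\mathbf p)$ after finitely many steps.

*Step 4: injectivity.* Suppose that $v(\mathbf p)=v(\tilde{\mathbf p})$. Then $\mathbf p\equiv\tilde{\mathbf p}$ modulo $J$. If the two points agree modulo $J^s$, then (5.2), followed by (5.3), shows that they agree modulo $J^{s+1}$. Hence $\mathbf p=\tilde{\mathbf p}$.

*Step 5: decay.* If $\mathbf p$ has no parameters of negative index, then $v(\mathbf p)$ vanishes at infinity by Proposition 3. Conversely, let $v$ vanish at infinity. By induction and Proposition 3, all differences in Step 3 vanish at infinity, so only parameters with $k\ge0$ are ever changed. Injectivity completes the proof. $\Box$

**Remarks.** (1) All these solutions are rational in $t$. They also extend to solutions of the whole hierarchy (2.1): replace $tz^3$ by $t_3z^3+t_5z^5+\cdots$ in $E$, and repeat the proof of Proposition 2 for each time.

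(2) For $m=n=1$, the solutions vanishing at infinity come from $\chi_0=x+a_1+\theta\alpha_1$ and $\chi_1=\beta_1+\theta(x+b_1)$. In this case
$$\mathrm{sdet}\,W=\frac{x+a_1}{x+b_1}-\frac{\beta_1(\theta+\alpha_1)}{(x+b_1)^2}.$$

The decaying solutions can also be reached by the elementary DBT of Ref. [2]. This is the gauge transformation by $\chi D\chi^{-1}$, where $\chi$ is an invertible even wave function.

**Proposition 5:** Every rational solution of type $(m,n)$ vanishing at infinity is obtained from zero by $2\max(m,n)$ elementary DBTs, all with spectral parameter zero.

*Proof.* Use Proposition 4 with $N=\max(m,n)$. Every leading principal submatrix of $W$ is invertible, by the argument used for $W$ itself. Let $T_j$ be the monic SDO of order $j$ annihilating $\chi_0,\dots,\chi_{j-1}$.

The superfield $\hat\chi_j=T_j\chi_j$ is even. It is a Schur complement in one of these submatrices, and so it is invertible. Thus $T_{j+1}=\hat\chi_jD\hat\chi_j^{-1}T_j$.

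Since $\partial^2\chi_j$ is either zero or an earlier member of the list, $T_j\partial^2T_j^{-1}$ annihilates $\hat\chi_j$. Its time dependence is inherited from $\chi_{jt}=\partial^3\chi_j$. Hence $\hat\chi_j$ is a wave function with spectral parameter zero. $\Box$

Finally we consider the reduction $v_0=0$, which is the $N=1$ supersymmetric KdV equation [1,9]
$$4v_{1t}=\big(v_{1xx}+3v_1(Dv_1)\big)_x.\tag{5.4}$$
Let $Q=\partial_\theta-\theta\partial$. Put $Q_k=Q$ for even $k$ and $Q_k=D$ for odd $k$. For $n\ge0$, even parameters $b_k$ and odd parameters $\beta_k$, define
$$X=t\partial^3+\sum_{k=1,3,\dots,2n-1}b_k\partial^k+\sum_{k=0}^{n-1}\beta_kQ_k\partial^k.$$
In Proposition 2 we take $N=n$ and the superfields
$$e^X\frac{x^i}{i!}\quad(i=0,\dots,n-1),\qquad e^X\frac{\theta x^j}{j!}\quad(j=1,3,\dots,2n-1).\tag{5.5}$$
On polynomials the exponential is a finite sum. The constraint on the dressing operator in the following proof is the orthosymplectic one of Ueno, Yamada and Ikeda [17].

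**Proposition 6:** The superfields (5.5) give a solution with $v_0=0$. The map $(n,b,\beta)\mapsto v_1=-2D^3\ln\mathrm{sdet}\,W$ is a bijection onto the set of rational solutions of (5.4) vanishing at infinity.

*Proof.* The operator $X$ commutes with $\partial$ and does not raise degrees. The bodies of (5.5) are those of (3.4) for $m=0$. So Proposition 2 and the bound (3.5) apply as before, and we obtain a solution vanishing at infinity.

To prove that $v_0=0$, replace $e^X$ by $e^{\tau X}$. This gives operators $T(\tau)$ and $L(\tau)=T\partial^2T^{-1}$ whose coefficients are rational in $\tau$ and regular at $\tau=0$ and $\tau=1$. Put
$$G(\tau)=(-1)^n(T^*)^{-1}D^{4n+1}T^{-1}.$$
This operator is monic of order one and satisfies $G^*=-G$ and $GL=L^*G$. We also have
$$L^*=\partial^2+Dv_1+v_0,\qquad DL-L^*D=(Dv_0).\tag{5.6}$$

At $\tau=0$ the matrix of $T$ is diagonal with $T_{11}=\partial^n$, so $v_0=0$. By (5.6), the operator $H=G(0)-D$ satisfies $HL=L^*H$. Its coefficients vanish at infinity by (3.5). If $hD^j$ is its leading term, the coefficient of $D^{j+2}$ in $L^*H-HL$ is $2h_x$. Thus $h_x=0$, which forces $h=0$. Hence $G(0)=D$.

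From $Q^*=-Q$ and $QD+DQ=0$, one checks term by term that $X^*D+DX=0$. The operator $T_\tau+TX$ annihilates the defining superfields, so $T_\tau+TX=BT$ for an SDO $B$. These two identities give
$$G_\tau=-B^*G-GB.$$
Since $G(0)$ is differential, all Taylor coefficients of $G$ at $\tau=0$ are differential. Therefore $G=D+g$ for a superfield $g$, and $G^*=-G$ gives $g=0$. At $\tau=1$, Eq. (5.6) now yields $(Dv_0)=0$. As $v_0$ vanishes at infinity, $v_0=0$.

For bijectivity, note that a rational solution of (5.4) vanishing at infinity has $u=\eta=0$. Its body $w=U_n(b^\circ)$ determines $n$ and $b^\circ$.

Change $b_k$ or $\beta_k$ by an element $\epsilon\in J^s$. Modulo $J^{s+1}$, the odd superfield in (5.5) with body $\theta q_j$ then changes by $\theta\epsilon\,\partial^kq_j$ or $\epsilon\,\partial^kq_j$, respectively. This holds because the body of $X$ commutes with $D$ and $Q$.

The second and third lines of (5.1) thus fall under Lemma 4(a), for $k\in K_+(n,n)$ and $k\in K_+(0,n)$. They give the formulae (5.2) for $\delta w$ and $\delta\xi$, in which the $Y_k^{(i)}$ are bases of the solutions of (4.1) vanishing at infinity. Steps 3 and 4 of the proof of Proposition 4 now apply, with $\delta u=\delta\eta=0$ throughout. $\Box$

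## VI. Concluding remarks

Superdeterminant formulae of the kind found in Refs. [3,5,7] are complete for the rational solutions considered here, once Jordan chains are admitted. No adjoint wave functions are needed for this class. The proof rests on one exact count: the monodromy conditions for the linearized equation allow precisely the degrees that variations of the DBT produce.

The Galilean symmetry $v_0\to v_0+c$, $x\to x+\tfrac32ct$ extends Proposition 4 to bodies in which $u$ and $w$ tend to the same constant. We have not treated bodies with different limits or with growth at infinity, nor trigonometric and elliptic solutions. The induction of Sec. V would apply to these classes if analogues of Lemmas 3 and 4 could be established.

## References

[1] Yu. I. Manin and A. O. Radul, Commun. Math. Phys. **98**, 65 (1985).

[2] Q. P. Liu, Lett. Math. Phys. **35**, 115 (1995).

[3] Q. P. Liu and M. Mañas, Phys. Lett. B **396**, 133 (1997); solv-int/9701005.

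[4] Q. P. Liu and M. Mañas, *Darboux transformation for the Manin-Radul supersymmetric KdV equation*, solv-int/9701007.

[5] J.-C. Shaw and M.-H. Tu, *Binary Darboux-Bäcklund transformations for the Manin-Radul super KdV hierarchy*, solv-int/9710005.

[6] E. Nissimov and S. Pacheva, *Symmetries of supersymmetric integrable hierarchies of KP type*, nlin/0102010.

[7] C. X. Li and J. J. C. Nimmo, *Darboux transformations for a twisted derivation and quasideterminant solutions to the super KdV equation*, arXiv:0911.1413.

[8] S. Li, E. Shemyakova and Th. Voronov, *Differential operators on the superline, Berezinians, and Darboux transformations*, arXiv:1605.07286.

[9] P. Mathieu, J. Math. Phys. **29**, 2499 (1988).

[10] Q. P. Liu and M. Mañas, *Pfaffian solutions for the Manin-Radul-Mathieu SUSY KdV and SUSY sine-Gordon equations*, solv-int/9806005.

[11] L. A. Ibort, L. Martínez Alonso and E. Medina, J. Math. Phys. **37**, 6157 (1996).

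[12] L. Delisle and V. Hussin, *New solution of the N=2 supersymmetric KdV equation via Hirota methods*, arXiv:1202.2010.

[13] H. Airault, H. P. McKean and J. Moser, Comm. Pure Appl. Math. **30**, 95 (1977).

[14] M. Adler and J. Moser, Commun. Math. Phys. **61**, 1 (1978).

[15] V. M. Goncharenko and A. P. Veselov, J. Phys. A **31**, 5315 (1998).

[16] J. J. Duistermaat and F. A. Grünbaum, Commun. Math. Phys. **103**, 177 (1986).

[17] K. Ueno, H. Yamada and K. Ikeda, Commun. Math. Phys. **124**, 57 (1989).
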